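\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\bc}{\mathbf c}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\Dom}{\operatorname{Dom}(F_\la)}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GG}{\Ga_\la\cap\Ga_\la^{-1}}

\begin{document}

\title[The based ring for type $\tilde A_{n-1}$]
{A Short Proof of Lusztig's Conjecture on the Based Ring for Type $\tilde A_{n-1}$}
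\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xi's theorem that the based ring of a two-sided cell
of the extended affine Weyl group of $GL_n$ or $SL_n$ is a matrix algebra over
a representation ring. The proof also yields his explicit bijection.
\end{abstract}

\maketitle

\section*{Introduction}

The leading coefficients of the structure constants of the Kazhdan--Lusztig
basis define a ring $J_\bc$, with basis $\{t_w\mid w\in\bc\}$, for every
two-sided cell $\bc$ of an affine Weyl group. This based ring was introduced by
Lusztig [L3], and it governs much of the representation theory of the affine
Hecke algebra. He conjectured in [L4] that $J_\bc$ is the equivariant $K$-group
of the square of a finite set, the group being the reductive centralizer of the
unipotent element attached to $\bc$.

For type $\tilde A_{n-1}$ the conjecture was proved by Xi [X], through a long
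analysis of chains, antichains and products in the Hecke algebra. Bezrukavnikov
and Ostrik [BO] proved a modified form for all types, using perverse sheaves on
the affine flag variety. Kim and Pylyavskyy [KP1] described Xi's isomorphism by
the affine matrix-ball construction. Chapelier-Laget, Guilhot, Little and
Parkinson [CGLP] found another proof for type $\tilde A_{n-1}$, based on alcove
paths, a relative Satake isomorphism and the Plancherel formula.

The purpose of this paper is to give a short and elementary proof. Let $W$ be
the extended affine Weyl group of $GL_n(\C)$. Let $\la$ be a partition of $n$
with dual partition $\mu$, and put $n_\mu=n!/(\mu_1!\mu_2!\cdots)$. Let $F_\la$
be a maximal reductive subgroup of the centralizer of a unipotent element with
Jordan blocks $\mu$, and $R_{F_\la}$ its representation ring.

\begin{main}[Xi]
Let $\bc$ be the two-sided cell of $W$ attached to $\la$. There is a bijection
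$\pi:\bc\to\{(V,k,l)\mid V\in\Irr F_\la,\ 1\le k,l\le n_\mu\}$ with the
following properties.
\begin{enumerate}
\item Sending $t_w$, where $\pi(w)=(V,k,l)$, to the matrix with $V$ in position
$(k,l)$ and zeros elsewhere defines a ring isomorphism
$J_\bc\to M_{n_\mu}(R_{F_\la})$.
\item If $\pi(w)=(V,k,l)$, then $\pi(w^{-1})=(V^*,l,k)$.
\end{enumerate}
The same holds for $SL_n(\C)$, with $F_\la\cap SL_n(\C)$ in place of $F_\la$.
\end{main}

This is Lusztig's conjecture, with a trivial action on a set of $n_\mu$
elements. We also obtain Xi's explicit bijection and his result for $PGL_n(\C)$.
Nothing from [X] is assumed. From the theory of cells we use only the general
properties listed in sections 1.1 and 1.2, and the Shi--Lusztig description of
the two-sided cells.

The idea of the proof is as follows. One reduces to the intersection of a left
cell $\Ga_\la$ with its inverse. Elements of this intersection are encoded by
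periodic matrices, and Dilworth's theorem shows that the matrices which occur
are the sums of shifted diagonals, one for each column of $\la$. The shifts form
a dominant weight of $F_\la$. We then compute a single kind of product, the one
that adds a box to a partition. Its degree estimate is a sum over the
diagonals, and each summand is visibly nonpositive. No further computation in
the Hecke algebra is needed, because positivity and Frobenius reciprocity force
all the other products.

The closest earlier work is [X], and we keep its outline. The reduction by star
operations, the bijection and the one-box formula are there, and so is the idea
of deducing Pieri rules from positivity. The new ingredients are the proofs of
Theorem \ref{bij} and Proposition \ref{pieri}, and the two lemmas of section
5.1. Together they replace Chapters 5--7 and section 8.1 of [X]. Section 2.1
combines an algorithm of Blasiak [B] with an argument of Lusztig and Xi [LX].
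The description of cells by paths in periodic matrices, and the division by a
Poincar\'e polynomial in section 4.1, appear in McGerty [M]. The shifted
diagonals are a form of the streams of [CPY, KP1]. The operators of section 4.2
are the Chevalley generators of quantum Schur--Weyl duality [J, L5]. For the
recognition of $R_{GL_m}$ from the Pieri rules for all fundamental
representations, compare [KTW].

Section 1 collects the known facts. In Section 2 we show that $J_\bc$ is a
matrix algebra over a commutative ring. The bijection is constructed in Section
3, and the one-box formula is proved in Section 4. In Section 5 we finish the
proof and treat $PGL_n(\C)$ and $SL_n(\C)$.

\section{Cells in Affine Weyl Groups}

Here we fix notation and state the results on cells that will be used. We
assume $n\ge2$, since for $n=1$ we have $W=\Z$ and the theorem is trivial. For a
statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise.

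\subsection{Hecke algebra}
We regard $W$ as the group of bijections $w:\Z\to\Z$ with $w(x+n)=w(x)+n$. The
simple reflection $s_k$ $(k\in\Z/n\Z)$ exchanges $x$ and $x+1$ for all
$x\equiv k$, and $\om(x)=x+1$. Then $W=\langle\om\rangle\ltimes W'$, where $W'$
is generated by the $s_k$. Also $W=W_0\ltimes X$, where
$W_0=\langle s_1,\dots,s_{n-1}\rangle$ and $X\simeq\Z^n$ consists of the
elements that preserve every residue class. The right descent set is
$R(w)=\{s_k\mid w(k)>w(k+1)\}$, and $L(w)=R(w^{-1})$.

Let $\A=\Z[q,q^{-1}]$. The Hecke algebra $H$ has an $\A$-basis $T_w$, with
$T_xT_y=T_{xy}$ if $l(xy)=l(x)+l(y)$, and $(T_s-q)(T_s+q^{-1})=0$ for each
simple reflection $s$. Its Kazhdan--Lusztig basis consists of bar invariant
elements $C_w\in T_w+\sum_{y<w}q^{-1}\Z[q^{-1}]T_y$. Write
$C_xC_y=\sum_zh_{x,y,z}C_z$. The preorders $\le_L,\le_R$ and the cells are
defined as in [KL], with $\om w\sim_Lw\sim_Rw\om$. The following facts are from
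[KL, \S\S2 and 4].

\smallskip\noindent
(a) If $s\in L(y)$, then $T_sC_y=qC_y$. If $y\le_Rx$, then $L(y)\supseteq L(x)$.
If $l(xz)=l(x)+l(z)$, then $xz\le_Rx$. The mirror statements hold as well. In
particular $R(w)$ is constant on left cells.

\smallskip\noindent
(b) Let $n\ge3$, and let $\Ga$ be a left cell whose right descent set contains
exactly one of $s_k,s_{k+1}$. For $w\in\Ga$, exactly one of $ws_k,ws_{k+1}$ has
the same property; call it $w^\star$. This \emph{right star operation} is a
bijection from $\Ga$ to a left cell in the same two-sided cell. It induces an
isomorphism of cell modules, that is, $h_{x,y,z}=h_{x,y^\star,z^\star}$ for
$x\in W$ and $y,z\in\Ga$.

\smallskip
The map $w\mapsto w\om$ has the same properties, since $C_{w\om}=C_wT_\om$.

\subsection{Based ring}
Let $a(z)$ be the largest degree in $q$ of the $h_{x,y,z}$, and let
$\ga_{x,y,z}$ be the coefficient of $q^{a(z)}$ in $h_{x,y,z}$. The based ring
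$J$ has a $\Z$-basis $t_w$, with $t_xt_y=\sum_z\ga_{x,y,z}t_z$. For
$K\subseteq W$ let $J_K$ be the span of the $t_w$ with $w\in K$. Put
$t_w^*=t_{w^{-1}}$, and let $\langle\,,\rangle$ be the bilinear form for which
the $t_w$ are orthonormal. The following facts are due to Lusztig [L2, L3].

\smallskip\noindent
(a) We have $\ga_{x,y,z}\ge0$. If $\ga_{x,y,z}\ne0$, then $x\sim_Ly^{-1}$,
$x\sim_Rz$ and $y\sim_Lz$.

\smallskip\noindent
(b) The map $*$ is an anti-automorphism of $J$, and
$\langle tt',t''\rangle=\langle t',t^*t''\rangle=\langle t,t''t'^*\rangle$.

\smallskip\noindent
(c) Each left cell $\Ga$ contains exactly one distinguished involution $d$, and
$t_wt_d=[w\in\Ga]\,t_w$. The longest element $w$ of a finite standard parabolic
subgroup is distinguished, and $a(w)=l(w)$.

\smallskip\noindent
(d) The function $a$ is constant on two-sided cells. If $a(x)=a(y)$ and
$x\le_Ry$, then $x\sim_Ry$; similarly for $\le_L$.

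\smallskip\noindent
(e) A left cell and a right cell in the same two-sided cell have a common
element.

\subsection{Two-sided cells and the group $F_\la$}
A \emph{chain} of $w$ is a set of integers on which $w$ is decreasing. Its
elements are pairwise incongruent modulo $n$. Let $d_k(w)$ be the largest number
of residue classes that the union of $k$ chains of $w$ can meet. Shi [S] and
Lusztig [L1] proved the following.

\smallskip\noindent
(a) The two-sided cells of $W$ are the sets
\[
\bc=\{w\in W\mid d_k(w)=\la_1+\dots+\la_k\text{ for all }k\},
\]
one for each partition $\la$ of $n$. This cell contains $n_\mu$ left cells.

\smallskip
From now on $\la$, $\mu$ and $\bc$ are fixed. Let
$W_\la=S_{\la_1}\times S_{\la_2}\times\cdots\subseteq W_0$. Its longest element
$w_\la$ lies in $\bc$. Let $\Ga_\la$ be the left cell of $w_\la$, and put
$J_\la=J_{\GG}$. This is a ring with unit $t_{w_\la}$.

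Let $m_h=\la_h-\la_{h+1}$ be the number of $i$ with $\mu_i=h$. Then
$F_\la=\prod_hGL_{m_h}(\C)$, acting on $\C^n=\bigoplus_h\C^{m_h}\otimes\C^h$.
Its irreducible representations $V(\be)$ are indexed by
\[
\Dom=\{\be\in\Z^{\la_1}\mid\be_i\ge\be_{i+1}\text{ whenever }\mu_i=\mu_{i+1}\}.
\]
The determinant of $\C^n$ is $V(\mu)$. We call $\mu_i$ the \emph{height} of the
index $i$. The $i$th unit vector is denoted by $\de_i$.

\section{The Based Ring $J_\bc$}

In section 2.1 we link every left cell in $\bc$ to the canonical one. In section
2.2 we deduce that $J_\bc$ is a matrix algebra over $J_\la$.

\subsection{The canonical left cell}
The next proof is Blasiak's sign insertion [B], in the form given in [KP2, \S4].

\begin{lemma}\label{sort}
Right star operations and right multiplications by $\om$ carry any $w\in W$ to
an element $w'$ with $w'(1)<\dots<w'(n)$.
\end{lemma}

\begin{proof}
Consider the word $w(1)\cdots w(n)$. The Knuth moves $yzx\leftrightarrow yxz$
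and $xzy\leftrightarrow zxy$ $(x<y<z)$ on three consecutive letters are right
star operations. Right multiplication by $\om$ deletes the first letter $b$ and
appends $b+n$. Suppose that the first $k<n$ letters increase. It suffices to
reach a word whose first $k+1$ letters increase.

If $w(k+1)<w(k)$, let $b$ be the smallest of the first $k$ letters that exceeds
$w(k+1)$. The Knuth moves of Schensted's row insertion put $w(k+1)$ in the place
of $b$ and bring $b$ to the front. Now multiply by $\om$. The new word begins
with $k$ increasing letters, its $k$th letter is at most $w(k)$, and its last
$n-k$ letters are $w(k+2),\dots,w(n),b+n$.

Suppose that this step could be repeated forever. At any stage each of the last
$n-k$ letters would later reach position $k+1$, so it would be smaller than the
original $w(k)$. This is impossible, since their sum increases at every step.
\end{proof}

Put $\Ga_\bc=\{w\in\bc\mid R(w)\subseteq\{s_0\}\}$. It is a union of left cells,
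and it is nonempty by Lemma \ref{sort}.

\begin{lemma}[{[LX]}]\label{can}
The set $\Ga_\bc$ is a single left cell, and $J_{\Ga_\bc\cap\Ga_\bc^{-1}}$ is
commutative.
\end{lemma}

\begin{proof}
Let $\iota(x)=n+1-x$ and $w^\dagger=\iota w^{-1}\iota$. This anti-automorphism
of $W$ permutes the simple reflections and fixes $\om$. So it exchanges left and
right cells and induces an anti-automorphism of $J$. It preserves $W_0$, and it
acts on $X$ as conjugation by the longest element of $W_0$. Hence it preserves
each double coset of $W_0$ and fixes its shortest element. In particular it
fixes $\Ga_\bc\cap\Ga_\bc^{-1}$ pointwise, which gives the commutativity.

Let $d,d'\in\Ga_\bc$ be distinguished involutions. By 1.2(e) there is $z$ with
$d\sim_Rz\sim_Ld'$. Both $z$ and $d$ lie in $\Ga_\bc\cap\Ga_\bc^{-1}$, so
$z=z^\dagger\sim_Ld^\dagger=d$. Thus $d=d'$.
\end{proof}

\subsection{The matrix algebra}
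Let $\Ga_1=\Ga_\la,\Ga_2,\dots,\Ga_{n_\mu}$ be the left cells in $\bc$.

\begin{theorem}\label{matrix}
There are basis elements $g_1,\dots,g_{n_\mu}$ of $J_\bc$, with
$g_1=t_{w_\la}$, such that $t\mapsto(g_k\,t\,g_l^*)_{k,l}$ is a ring isomorphism
$J_\bc\to M_{n_\mu}(J_\la)$. For $w\in\Ga_k^{-1}\cap\Ga_l$ the image of $t_w$
has only one nonzero entry. It is in position $(k,l)$ and is a basis element
$t_{\phi(w)}$, and $\phi(w^{-1})=\phi(w)^{-1}$. Moreover $J_\la$ is commutative.
\end{theorem}

\begin{proof}
Let $e_k=t_d$ for the distinguished involution $d\in\Ga_k$. By 1.1(b) and Lemmas
\ref{sort} and \ref{can}, there is a bijection $\theta:\Ga_1\to\Ga_k$ with
$h_{x,y,z}=h_{x,\theta y,\theta z}$ for $x\in W$ and $y,z\in\Ga_1$. For $k=1$ we
take the identity. Since $a$ is constant on $\bc$, the map
$t_y\mapsto t_{\theta y}$ is an isomorphism of left $J$-modules $Je_1\to Je_k$.
It is therefore right multiplication by the image $g_k\in e_1Je_k$ of $e_1$.

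This map is an isometry, so its inverse is its adjoint. By 1.2(b) the adjoint is
right multiplication by $g_k^*$. Hence
\[
g_kg_l^*=[k=l]\,e_1,\qquad g_k^*g_k=e_k .
\]
As $\sum_ke_k$ is the unit of $J_\bc$, the stated map is a ring isomorphism.
Right multiplication by $g_l^*$ sends the basis of $Je_l$ to basis elements.
Applying $*$, we see that left multiplication by $g_k$ does the same for $e_kJ$.
So $g_kt_wg_l^*$ is a basis element, and $(g_kt_wg_l^*)^*=g_lt_{w^{-1}}g_k^*$.
Finally $J_\la\simeq e_kJe_k$ for every $k$, and one of these rings is
commutative by Lemma \ref{can}.
\end{proof}

\section{A Bijection Between $\GG$ and $\Irr F_\la$}

In section 3.1 we encode the double cosets of $W_\la$ by periodic matrices. In
section 3.2 we determine the matrices that belong to $\GG$.

\subsection{Periodic matrices}
Put $r=\mu_1+1$, so that $r\ge2$ and $\la_r=0$. Let $\ka:\Z\to\Z$ be the weakly
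increasing function with $\ka(x+n)=\ka(x)+r$ that takes the value $j$ exactly
$\la_j$ times on $\{1,\dots,n\}$, for $1\le j\le r$. We call the intervals
$\La_j=\ka^{-1}(j)$ \emph{blocks}.

The map $W_\la w\mapsto f=\ka w$ identifies the cosets of $W_\la$ with the
functions $f:\Z\to\Z$ such that $f(x+n)=f(x)+r$ and $|f^{-1}(j)|=|\La_j|$ for
all $j$. The \emph{matrix} of $f$, or of $w$, is
\[
A=(a_{pj})_{p,j\in\Z},\qquad a_{pj}=|\{x\in\La_p\mid f(x)=j\}|.
\]
In this way the double cosets $W_\la wW_\la$ correspond to the matrices of
nonnegative integers with $a_{p+r,j+r}=a_{pj}$, row sums $|\La_p|$ and column
sums $|\La_j|$. The matrix of $w^{-1}$ is the transpose of $A$.

Let $w_A$ be the longest element with matrix $A$. Both $w_A$ and $w_A^{-1}$ are
decreasing on every block. So $\ka w_A$ is the unique function with matrix $A$
that is weakly decreasing on every block. By 1.1(a) and 1.2(d), the set $\GG$
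consists of those $w_A$ that lie in $\bc$.

Order $\Z^2$ by $(p,j)\preceq(p',j')$ if $p\le p'$ and $j\ge j'$. This induces a
partial order on the cylinder $\Z^2/\Z(r,r)$, and the chains of the cylinder are
the images of the chains of $\Z^2$. Let $d_k(A)$ be the largest sum of the
entries of $A$ over a union of $k$ chains of the cylinder. For $x<y$ we have
$w_A(x)>w_A(y)$ if and only if $\ka w_A(x)\ge\ka w_A(y)$. So a set of integers
is a chain of $w_A$ if and only if the corresponding points
$(\ka(x),\ka w_A(x))$ are pairwise comparable. Thus $d_k(w_A)=d_k(A)$. The rows
are chains, so $d_k(A)\ge\la_1+\dots+\la_k$. By 1.3(a) we obtain
\begin{equation}\label{crit}
w_A\in\GG\iff d_k(A)\le\la_1+\dots+\la_k\ \text{ for all }k.
\end{equation}

\subsection{The bijection}
For $1\le h<r$ let $Z_h=\{1,\dots,h\}+r\Z$, and let $\sigma_h:Z_h\to Z_h$ send
each element to the next one. For $b\in\Z$, the \emph{stream} $B(h,b)$ is the
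matrix with ones at the points $(p,\sigma_h^b(p))$, $p\in Z_h$, and zeros
elsewhere. For $\be\in\Dom$ put
\[
A(\be)=\sum_{i=1}^{\la_1}B(\mu_i,\be_i),\qquad u_\be=w_{A(\be)} .
\]
Note that $u_0=w_\la$. Note also that row $g$ and column $g$ of $A(\be)$, for
$1\le g<r$, involve only the streams of height at least $g$.

\begin{lemma}\label{paths}
Let $1\le k\le g$, and let $D=\{(p,p+b)\mid p\in\Z\}$ be a diagonal. In the
cylinder $\Z^2/\Z(g,g)$, every union of $k$ chains is contained in a union of
$k$ chains that contains $k$ points of $D$.
\end{lemma}

\begin{proof}
Each chain extends to a path $\{(\rho(e),\rho(e)-e)\mid e\in\Z\}$, where
$\rho(e+1)-\rho(e)\in\{0,1\}$ for all $e$. A path is a chain, and it crosses $D$
once, at $e=-b$. Suppose that two of the paths cross $D$ at the same point of
the cylinder. After a translation we have $\rho(-b)=\rho'(-b)$. Replace $\rho$
and $\rho'$ by
\[
\min(\rho,\rho')\qquad\text{and}\qquad
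\max\bigl(\rho,\ \rho',\ \min(\rho,\rho')+1\bigr).
\]
These are again paths, and their union contains the two old ones. The first
crosses $D$ at the old point and the second at the next point. Repeat this with
the second path until it crosses $D$ at a point not used by the others. Such a
point exists since $k\le g$. The number of points of $D$ covered has now
increased, and we continue until it equals $k$.
\end{proof}

\begin{theorem}\label{bij}
The map $\be\mapsto u_\be$ is a bijection from $\Dom$ to $\GG$. If
$V(\be)^*=V(\be')$, then $u_\be^{-1}=u_{\be'}$.
\end{theorem}

\begin{proof}
Column $g$ of $A(\be)$ determines the $\be_i$ of height $g$ once those of
greater height are known. So the map is injective. The transpose of $B(h,b)$ is
$B(h,-b)$, which gives the last assertion.

A chain of the cylinder meets a stream at most once. Therefore
\[
d_k(A(\be))\le\sum_i\min(k,\mu_i)=\la_1+\dots+\la_k,
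\]
and $u_\be\in\GG$ by \eqref{crit}.

Conversely, let $A$ satisfy the inequalities in \eqref{crit}. We show by
induction on $n\ge0$ that $A$ is a sum of streams of heights
$\mu_1,\mu_2,\dots$. The case $n=0$ is empty, and zero rows and columns play no
part in the statement. So put $g=\mu_1$ and renumber $Z_g$ by $\Z$. Then $A$
lives on the cylinder of period $g$, and the streams of height $g$ are the
diagonals.

Since $d_{g-1}(A)<n$, the support of $A$ is not a union of $g-1$ chains. By
Dilworth's theorem [D] it contains $g$ pairwise incomparable points. Their
preimage in $\Z^2$ meets each row and each column once, and it is the graph of
an increasing bijection of $\Z$. Hence it is a diagonal, and $A'=A-B(g,b)$ has
nonnegative entries for some $b$. The row and column sums of $A'$ are given by
the partition $(\la_1-1,\dots,\la_g-1)$, whose dual is $(\mu_2,\mu_3,\dots)$. By
Lemma \ref{paths},
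\[
d_k(A')\le d_k(A)-k\le(\la_1-1)+\dots+(\la_k-1)\qquad(1\le k\le g).
\]
For $k>g$ the required inequality is trivial. So the induction hypothesis
applies to $A'$.
\end{proof}

We write $t_\be$ for $t_{u_\be}$.

\begin{example}
Let $\la=\mu=(2,1)$. Writing $w$ as $[w(1),w(2),w(3)]$, we have
$u_{(0,0)}=[2,1,3]$, $u_{(1,0)}=[3,1,5]$, $u_{(0,1)}=[5,1,3]$ and
$u_{(1,1)}=[5,3,4]$.
\end{example}

\begin{remark}
The streams divide $\{1,\dots,n\}$ into a complete antichain family of $u_\be$
in the sense of [X, 2.4.5]. The sum of $\lfloor(u_\be(x)-1)/n\rfloor$ over the
$i$th antichain is $\be_i$. So $u_\be\mapsto\be$ is the map $\varepsilon$ of
[X, 5.2], up to the order of the factors of $F_\la$.
\end{remark}

\section{A Multiplication Formula in $J_{\GG}$}

In section 4.1 we show that an endomorphism of the module $C_{w_\la}H$ acts on
the based ring as a multiplication. In section 4.2 we construct one such
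endomorphism for each height. Its constant term is computed in section 4.3.

\subsection{The module $C_{w_\la}H$}
Put $C=C_{w_\la}=\sum_{x\in W_\la}q^{l(x)-l(w_\la)}T_x$ and $M=CH$. An element
$y$ is the longest in $W_\la y$ if and only if $y\le_Rw_\la$. For such $y$ put
\[
v_{\ka y}=\sum_{x\in W_\la y}q^{l(x)-l(y)}T_x .
\]
These elements form a basis of $M$, and $M$ consists of all $m\in H$ with
$T_sm=qm$ for the simple reflections $s\in W_\la$. By 1.1(a) we have
$C_y\in v_{\ka y}+\sum_{z<y}q^{-1}\Z[q^{-1}]v_{\ka z}$. So the $C_y$ with
$y\le_Rw_\la$ form a second basis of $M$.

Define an $\A$-linear map $\psi:M\to J\otimes\A$ by
$\psi(C_y)=[y\in\Ga_\la^{-1}]\,t_y$. Inverting the unitriangular relation above,
we get
\begin{equation}\label{const}
\psi(v_{\ka y})\in[y\in\Ga_\la^{-1}]\,t_y+q^{-1}J[q^{-1}].
\end{equation}

\begin{lemma}\label{endo}
Let $U$ be an endomorphism of the right $H$-module $M$. Then
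$\psi(UC)\in J_\la\otimes\A$, and $\psi(Um)=\psi(UC)\psi(m)$ for all $m\in M$.
\end{lemma}

\begin{proof}
We have $(UC)T_s=q\,UC$ for the simple reflections $s\in W_\la$. So $UC$ lies in
$CH\cap HC$, and it is a combination of the $C_x$ with $x\le_Rw_\la$ and
$x\le_Lw_\la$. With 1.2(d) this gives the first assertion.

Let $P=\sum_{x\in W_\la}q^{2l(x)-l(w_\la)}$. It is bar invariant and monic of
degree $a(w_\la)$, and $Cm=Pm$ for $m\in M$. Thus $P\cdot Um=(UC)m$. So it
suffices to prove that $\psi(C_xC_y)=P\psi(C_x)\psi(C_y)$ for $x$ as above and
$y\le_Rw_\la$.

Since $C_x\in HC$ and $C_y\in CH$, the quotient $h_{x,y,z}/P$ is a Laurent
polynomial, and it is bar invariant. For $z\in\Ga_\la^{-1}$ its degree is at
most $0$, so it is the constant $\ga_{x,y,z}$. Hence
$\psi(C_xC_y)=P\sum_{z\in\Ga_\la^{-1}}\ga_{x,y,z}t_z$. By 1.2(a) and 1.2(d) the
sum is $t_xt_y$ if both $x$ and $y$ lie in $\Ga_\la^{-1}$, and it is zero
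otherwise.
\end{proof}

\subsection{Raising operators}
The action of $H$ on $M$ is given by $v_fT_\om=v_{f\om}$ and
\[
v_fT_{s_k}=\begin{cases}
v_{fs_k}&\text{if }f(k)<f(k+1),\\
q\,v_f&\text{if }f(k)=f(k+1),\\
v_{fs_k}+(q-q^{-1})v_f&\text{if }f(k)>f(k+1).
\end{cases}
\]
The same formulas define operators on the free $\A$-module with a basis $v_f$
indexed by all functions $f:\Z\to\Z$ with $f(x+n)=f(x)+r$. Let $1_x$ be the
indicator function of $x+n\Z$, and let $N_j(x)$ be the number of $y<x$ with
$f(y)=j$. On this larger module put
\[
U_jv_f=\sum_{x\in f^{-1}(j)}q^{N_{j+1}(x)-N_j(x)}\,v_{f+1_x}.
\]
The operator $U_j$ depends only on $j$ modulo $r$. The following fact is
standard.

\begin{lemma}\label{comm}
The operator $U_j$ commutes with $T_\om$ and with every $T_{s_k}$.
\end{lemma}

\begin{proof}
This is clear for $T_\om$. Call a pair $\{y,y+1\}$ with $y\equiv k\pmod n$
exceptional if $f$ takes no values on it other than $j$ and $j+1$. As $r\ge2$,
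there is at most one such pair. Suppose that $x\in f^{-1}(j)$ is not in it. Then
the term $x$ of $U_jv_f$ and the term $s_k(x)$ of $U_jv_{fs_k}$ have the same
exponent, and adding $1_x$ does not change the order relation between $f(k)$ and
$f(k+1)$. So these terms contribute equally in the two orders of composition.

On the exceptional pair write $0,1$ for the values $j,j+1$. Up to a common power
of $q$, the remaining terms of $U_j$ are
\[
v_{00}\mapsto v_{10}+q^{-1}v_{01},\qquad v_{01}\mapsto v_{11},\qquad
v_{10}\mapsto q\,v_{11},\qquad v_{11}\mapsto0 .
\]
Composing with $T_{s_k}$ in either order sends these four vectors to
$qv_{10}+v_{01}$, $qv_{11}$, $q^2v_{11}$ and $0$.
\end{proof}

Fix $h$ with $1\le h<r$, and let $v_f\in M$. A sequence of integers
$x=(x_j)_{j\in\Z}$ with $x_{j+r}=x_j+n$ is \emph{admissible} for $f$ if
\begin{itemize}
\item for $j\in Z_h$ we have $f(x_j)=j$;
\item for $j\notin Z_h$ we have either $x_j=x_{j-1}$, or $x_j<x_{j-1}$ and
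$f(x_j)=j$.
\end{itemize}
For such a sequence put
\[
f^x=f+\sum_{j=1}^r1_{x_j},\qquad
\Delta(x)=\sum_{j=1}^r\bigl(N_{j+1}(x_j)-N_j(x_j)\bigr),
\]
\[
k(x)=\sum_{j=1}^h[x_j<x_{j-1}],\qquad k'(x)=\sum_{j=h+1}^r[x_j<x_{j-1}].
\]
Thus the value at $x_j$ is raised from $j$ to $j+1$, for every $j$. We record
two consequences.

\smallskip\noindent
(a) The integer $x_j$ is the only $y$ with $f(y)\le j<f^x(y)$. In particular
$f^x$ determines $x$.

\smallskip\noindent
(b) We have $v_{f^x}\in M$. The matrix of $f^x$ is obtained from that of $f$ by
moving one unit, in each column $j$, from row $\ka(x_j)$ to row $\ka(x_{j-1})$.

\begin{lemma}\label{op}
The following formula defines an endomorphism of the right $H$-module $M$:
\[
Uv_f=\sum_{x\text{ \rm admissible}}
q^{\Delta(x)-k(x)}(1-q^{-2})^{k'(x)}\,v_{f^x}.
\]
\end{lemma}

\begin{proof}
Let $\{1,\dots,h\}\subseteq I\subseteq\{1,\dots,r-1\}$. Let $U_I$ be a product
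of $U_1,\dots,U_r=U_0$, each taken once, in which $U_j$ acts before $U_{j-1}$
exactly when $j\in I$. Such an order exists because $1\in I$ and $r\notin I$.

A term of $U_Iv_f$ is given by the positions $x_j$ at which $U_j$ acts. For
$j\in I$ the condition on $x_j$ is $f(x_j)=j$. For $j\notin I$ it is $f(x_j)=j$
or $x_j=x_{j-1}$. When $U_j$ acts, the fibre over $j+1$ has already lost
$x_{j+1}$ if $j+1\in I$, and the fibre over $j$ has already gained $x_{j-1}$ if
$j\notin I$. So the coefficient of the term is
\[
q^{\Delta(x)}\prod_{j\in I}q^{-[x_j<x_{j-1}]}
\prod_{j\notin I,\ 1\le j\le r}q^{-[x_{j-1}<x_j]} .
\]

Now consider $\sum_I(-q^{-1})^{|I|-h}U_Iv_f$. For a fixed sequence $x$, the sum
over $I$ factors over the indices $h<j<r$. The factor of $j$ is $1$ if
$x_j=x_{j-1}$. It is $1-q^{-2}$ if $x_j<x_{j-1}$, and it is $q^{-1}-q^{-1}=0$ if
$x_j>x_{j-1}$. Also $x_r=x_{r-1}$, because $f$ does not take the value $r$. So
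the sum equals $Uv_f$, and Lemma \ref{comm} shows that $U$ is $H$-linear.
\end{proof}

\subsection{The multiplication formula}

\begin{proposition}\label{pieri}
For each $h$ with $m_h>0$ there is $E_h\in J_\la$ with the following property.
Let $\be\in\Dom$ have nonnegative entries, with $\be_i=0$ whenever $\mu_i<h$.
Then
\[
E_h\,t_\be=\sum_it_{\be+\de_i},
\]
where $i$ runs over the indices of height $h$ such that $\be+\de_i\in\Dom$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{op} to $f=\ka u_\be$, whose matrix is $A(\be)=(a_{pj})$. The
$i$th stream meets column $j\in Z_{\mu_i}$ in row
$\varphi_i(j)=\sigma_{\mu_i}^{-\be_i}(j)$. For an admissible sequence $x$ put
$p_j=\ka(x_j)$. Since $\be\ge0$ we have $f\ge\ka$. Hence
\begin{equation}\label{pj}
p_j\le j\ \text{ for all }j,\qquad p_j\le p_{j-1}\ \text{ for }j\notin Z_h .
\end{equation}

\smallskip
\emph{Step 1. We have $\Delta(x)\le0$ for every admissible $x$.}
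Clearly
\begin{equation}\label{Nj}
N_{j+1}(x_j)\le\sum_{p\le p_j}a_{p,j+1},\qquad N_j(x_j)\ge\sum_{p<p_j}a_{pj}.
\end{equation}
Sum over $j$ and separate the streams. Writing $j^+=\sigma_{\mu_i}(j)$ in the
$i$th inner sum, we get
\begin{equation}\label{deg}
\Delta(x)\le\sum_i\sum_{j=1}^{\mu_i}
\Bigl([\varphi_i(j^+)\le p_{j^+-1}]-[\varphi_i(j)<p_j]\Bigr).
\end{equation}
If $\mu_i\ge h$, no integer strictly between $j$ and $j^+$ lies in $Z_h$, so
$p_{j^+-1}\le p_j$. As $\varphi_i(j)<\varphi_i(j^+)$, the first bracket is at
most the second. If $\mu_i<h$, then $\varphi_i$ is the identity, and both
brackets vanish by \eqref{pj}. This proves Step 1.

It follows that the coefficient of $v_{f^x}$ in $Uv_f$ lies in $\Z[q^{-1}]$. Its
constant term is $1$ if $\Delta(x)=k(x)=0$, and $0$ otherwise.

\smallskip
\emph{Step 2. If $k(x)=0$ and $f^x=\ka u_{\be'}$ with $\be'\in\Dom$, then
$\be'=\be+\de_i$ for some $i$ of height $h$.}
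We have $x_{h-1}<x_h$ and $f(x_{h-1})<f(x_h)$. Since $f$ is weakly decreasing on
blocks, $p_{h-1}<p_h$.

Let $h\le g<r$, and suppose that $\be$ and $\be'$ agree in all heights greater
than $g$. Compare column $g$ of $A(\be)$ and of $A(\be')$, using 4.2(b). If
$p_g=p_{g-1}$, then $\be$ and $\be'$ agree in height $g$. Otherwise the multiset
of entries of height $g$ changes by replacing one entry $b$ with some $b'\ne b$,
where
\[
\sigma_g^{-b}(g)=p_g,\qquad\sigma_g^{-b'}(g)=p_{g-1}.
\]
In this case compare row $g$. The sum of $f$ over $\La_g$ is
$\sum_{\mu_i\ge g}\sigma_{\mu_i}^{\be_i}(g)$, and similarly for $f^x$ and
$\be'$. Since $f^x\ge f$, we get $b'>b$, that is, $p_{g-1}<p_g$. By \eqref{pj}
this cannot happen for $g>h$.

By descending induction, $\be$ and $\be'$ agree in all heights greater than $h$,
and in height $h$ exactly one entry is increased. All entries of $\be'$ are
nonnegative, because $f^x\ge\ka$. Finally
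$\sum_{y=1}^n(f(y)-\ka(y))=r\sum_i\be_i$, and passing to $f^x$ adds $r$ to the
left side. So $\sum_i\be'_i=\sum_i\be_i+1$. Therefore the increase is by $1$,
and the entries of height less than $h$ remain zero.

\smallskip
\emph{Step 3. If $i_0$ has height $h$ and $\be+\de_{i_0}\in\Dom$, there is an
admissible $x$ with $f^x=\ka u_{\be+\de_{i_0}}$ and $\Delta(x)=k(x)=0$.}
Put $p_j=\varphi_{i_0}(j)$ for $j\in Z_h$, and $p_j=p_{j-1}$ for $j\notin Z_h$.
Let $x_j$ be the first element of $\La_{p_j}$ with $f(x_j)\le j$. For $j\in Z_h$
this block contains an element with value $j$, so $f(x_j)=j$. For $j\notin Z_h$,
either $x_j=x_{j-1}$, or $x_j<x_{j-1}$ and $f(x_j)=j$. So $x$ is admissible.

By 4.2(a), the set where $f^x>j$ is the set where $f>j$ together with $x_j$. It
meets each block in an initial segment, so $f^x$ is weakly decreasing on blocks.
By 4.2(b) its matrix is $A(\be+\de_{i_0})$. Thus $f^x=\ka u_{\be+\de_{i_0}}$.

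We have $k(x)=0$, since $p_{j-1}<p_j$ for $j\in Z_h$. By the choice of $x_j$,
both inequalities in \eqref{Nj} are equalities, and so is \eqref{deg}. If
$\mu_i\ge h$, then $p_{j^+-1}=p_j$ lies in $Z_h\subseteq Z_{\mu_i}$, and
$\varphi_i(j^+)$ is the successor of $\varphi_i(j)$ in $Z_{\mu_i}$. So the two
brackets in \eqref{deg} are equal. If $\mu_i<h$ they both vanish, as before.
Hence $\Delta(x)=0$.

\smallskip
We can now conclude. For $\be=0$ we have $v_f=C$. So Step 1, \eqref{const} and
Lemma \ref{endo} show that $\psi(UC)\in J_\la[q^{-1}]$. Let $E_h$ be its
constant term. By Lemma \ref{endo} and \eqref{const}, the constant term of
$\psi(Uv_f)$ is $E_ht_\be$. By Step 1 and \eqref{const} it is also
$\sum_{y\in\Ga_\la^{-1}}c_yt_y$, where $c_y$ is the constant term of the
coefficient of $v_{\ka y}$ in $Uv_f$. Since $E_ht_\be\in J_\la$, Theorem
\ref{bij} shows that only the elements $y=u_{\be'}$ contribute. Their
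coefficients are given by Steps 2 and 3 and by 4.2(a).
\end{proof}

\section{The Based Rings $J_{\GG}$ and $J_\bc$}

In section 5.1 we show that the one-box formula determines the other products.
The theorem for $GL_n(\C)$ follows in section 5.2. The groups $PGL_n(\C)$ and
$SL_n(\C)$ are treated in sections 5.3 and 5.4.

\subsection{Some lemmas}
We use only that $J_\la$ is commutative, that its unit $1$ is a basis element,
that its structure constants are nonnegative, and that it satisfies 1.2(b).
Write $t\le t'$ if $t'-t$ has nonnegative coefficients. For a basis element $t$
we have $\langle t^*t,1\rangle=1$, so $t^*t\ge1$.

Fix $m\ge1$ and $E\in J_\la$. Let $Y$ be the set of partitions with at most $m$
parts, ordered by inclusion. A \emph{Pieri family} is a family
$(y_\al)_{\al\in Y}$ of distinct basis elements such that
\[
Ey_\al=\sum_{j:\ \al+\de_j\in Y}y_{\al+\de_j}\qquad(\al\in Y).
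\]
Throughout this section we assume that $(b_\al)$ is a Pieri family with $b_0=1$.

\begin{lemma}\label{factor}
Every Pieri family satisfies $y_\al=b_\al y_0$.
\end{lemma}

\begin{proof}
Let $n_\al>0$ be the number of standard tableaux of shape $\al$. For each $k$ we
have
\[
E^k=\sum_{|\al|=k}n_\al b_\al,\qquad E^ky_0=\sum_{|\al|=k}n_\al y_\al .
\]
These two elements have the same norm. So $y_0^*y_0-1\ge0$ is orthogonal to
$(E^k)^*E^k$. By positivity it is orthogonal to $b_\al^*b_{\al'}$ whenever
$|\al|=|\al'|=k$. Hence $\langle b_\al y_0,b_{\al'}y_0\rangle=[\al=\al']$.

The $b_\al y_0$ with $|\al|=k$ are therefore distinct basis elements, and they
occur in $E^ky_0$. Thus $b_\al y_0=y_{\zeta(\al)}$ for a bijection
$\zeta:Y\to Y$ that preserves size. Multiplying by $E$, we see that $\zeta$ is
an automorphism of the poset $Y$.

It remains to show that $\zeta$ is the identity. The partitions whose
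subpartitions form a chain are the single rows and the single columns. For $k>m$
the row $(k)$ is the only one of size $k$. So $\zeta$ fixes all rows, and then
all columns. It permutes the rectangles, since they are the partitions that
cover exactly one element. A rectangle is determined by the rows and columns it
contains, and a partition by the rectangles it contains. So $\zeta$ fixes every
partition.
\end{proof}

\begin{lemma}\label{rigid}
There is a ring homomorphism $R_{GL_m(\C)}\to J_\la$ that sends $V(\al)$ to
$b_\al$ for all $\al\in Y$.
\end{lemma}

\begin{proof}
Put $\varpi_k=\de_1+\dots+\de_k$ and $D=b_{\varpi_m}$. The elements
$b_{\al+\varpi_m}$ form a Pieri family, so $Db_\al=b_{\al+\varpi_m}$ by Lemma
\ref{factor}. In particular $\langle D^*D,D^*D\rangle=\langle D^2,D^2\rangle=1$.
As $D^*D\ge1$, we get $D^*D=1$, and multiplication by $D$ permutes the basis. We
can therefore define distinct basis elements $b_\al$ for all dominant
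$\al\in\Z^m$, by $b_\al=D^{-k}b_{\al+k\varpi_m}$ with $k$ large. Put $b_\al=0$
if $\al$ is not dominant. For dominant $\al$ we have
\[
Eb_\al=\sum_jb_{\al+\de_j},\qquad E^*b_\al=\sum_jb_{\al-\de_j}.
\]
The first formula is clear. In the second, the right side is the projection of
the left side to the span of the $b$'s, by 1.2(b). By commutativity $E^*b_\al$
has the same norm as $Eb_\al$. The two sums have the same number of nonzero
terms, namely the number of distinct entries of $\al$. So $E^*b_\al$ has no
further terms.

Fix $1\le k\le m$ and put $T=b_{\varpi_k}$. Then $T\le E^k$ and
$T\le(E^*)^{m-k}D$. By positivity it follows that
\[
Tb_\al=\sum_\nu c(\al,\nu)\,b_{\al+\nu},
\]
where $\nu\in\{0,1\}^m$ has $k$ ones and $\al+\nu$ is dominant. We claim that
all the $c(\al,\nu)$ equal $1$.

First, $c(\al,\nu)=c(\al+\de_j,\nu)$ whenever both are defined. If $\nu_j=1$,
compare the coefficients of $b_{\al+\nu+\de_j}$ in $ETb_\al=TEb_\al$. If
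$\nu_j=0$, compare those of $b_{\al+\nu}$ in
$E^*Tb_{\al+\de_j}=TE^*b_{\al+\de_j}$. In each case only one term contributes to
each side. For fixed $\nu$, the weights $\al$ with $\al$ and $\al+\nu$ dominant
form a translate of the dominant cone, which is connected by the steps
$\pm\de_j$. So $c(\al,\nu)=c(\nu)$ does not depend on $\al$.

Next let $\nu_j=1$ and $\nu_{j+1}=0$, and put $\eta=\nu+\de_{j+1}$. Choose $\al$
with $\al_j=\al_{j+1}$ and with all other consecutive differences at least $2$.
The coefficient of $b_{\al+\eta}$ in $ETb_\al$ is the sum of $c(\eta-\de_i)$
over all $i\ne j$ with $\eta_i=1$. In $TEb_\al$ it is the same sum over all
$i\ne j+1$ with $\eta_i=1$. Hence $c(\eta-\de_{j+1})=c(\eta-\de_j)$. So $c(\nu)$
is invariant under permutations of $\nu$, and $c(\varpi_k)=1$ because $Tb_0=T$.
This proves the claim.

By the Pieri rule for exterior powers, the linear map $V(\al)\mapsto b_\al$
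intertwines multiplication by $V(\varpi_k)$ with multiplication by
$b_{\varpi_k}$. It sends $1$ to $1$, and the $V(\varpi_k)$ together with
$V(\varpi_m)^{-1}$ generate $R_{GL_m(\C)}$. So it is a ring homomorphism.
\end{proof}

\subsection{The based rings $J_\la$ and $J_\bc$}

\begin{theorem}\label{corner}
The map $t_\be\mapsto V(\be)$ is a ring isomorphism $J_\la\to R_{F_\la}$, and it
sends $t_\be^*$ to $V(\be)^*$.
\end{theorem}

\begin{proof}
Let $m_h>0$. Regard the partitions $\al$ with at most $m_h$ parts as elements of
$\Dom$ supported in height $h$. Let $\be\in\Dom$ be nonnegative and supported in
heights greater than $h$. By Proposition \ref{pieri}, both $(t_\al)_\al$ and
$(t_{\al+\be})_\al$ are Pieri families for $E_h$, and $t_0=1$. So
$t_{\al+\be}=t_\al t_\be$ by Lemma \ref{factor}, and Lemma \ref{rigid} gives a
homomorphism $R_{GL_{m_h}(\C)}\to J_\la$ with $V(\al)\mapsto t_\al$. The tensor
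product of these homomorphisms is a ring homomorphism $\Psi:R_{F_\la}\to J_\la$.
By descending induction on the height, $\Psi(V(\be))=t_\be$ for all nonnegative
$\be\in\Dom$.

The element $\om^n$ is central of length zero, and $\om^nu_\be=u_{\be+\mu}$.
Hence $t_\mu t_\be=t_{\be+\mu}$ for all $\be\in\Dom$, and $t_\mu$ is invertible.
Also $V(\mu)V(\be)=V(\be+\mu)$. Since $\be+k\mu$ is nonnegative for large $k$,
we obtain $\Psi(V(\be))=t_\be$ for every $\be$. Theorem \ref{bij} now shows that
$\Psi$ is bijective and compatible with duality.
\end{proof}

For $w\in\Ga_k^{-1}\cap\Ga_l$ with $\phi(w)=u_\be$, put $\pi(w)=(V(\be),k,l)$.
By Theorems \ref{matrix} and \ref{corner}, this is a bijection with properties
(1) and (2) of the Introduction. The theorem for $GL_n(\C)$ follows.

\subsection{$PGL_n(\C)$}
The group attached to $PGL_n(\C)$ is $W'$. It is the kernel of the homomorphism
$\deg:W\to\Z$ given by $\deg w=\sum_{x=1}^n\lfloor(w(x)-1)/n\rfloor$. Its left
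cells are the sets $\Ga\cap W'$, and its based ring is the part of $J$ of degree
zero. Let $\C^*\subseteq F_\la$ be the group of scalar matrices.

\begin{theorem}
For every left cell $\Ga$ in $\bc$, the ring $J_{\Ga\cap\Ga^{-1}\cap W'}$ is
isomorphic to $R_{F_\la/\C^*}$, with the basis elements corresponding to the
irreducible representations.
\end{theorem}

\begin{proof}
The isomorphism $t\mapsto g_ktg_k^*$ from $J_{\Ga_k\cap\Ga_k^{-1}}$ to $J_\la$
preserves degrees. We have $\deg u_\be=\sum_i\be_i$, and this is zero exactly
when $\C^*$ acts trivially on $V(\be)$. Now apply Theorem \ref{corner}.
\end{proof}

\subsection{$SL_n(\C)$}
The group attached to $SL_n(\C)$ is $\bar W=W/\langle\om^n\rangle$. Its Hecke
algebra is $H/(T_{\om^n}-1)$, with the images of the $C_w$ as Kazhdan--Lusztig
basis. So its cells are the images of those of $W$. The based ring
$J_{\bar\bc}$ of the image $\bar\bc$ of $\bc$ is the quotient of $J_\bc$ by the
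relations $t_{\om^nw}=t_w$. Put $F'_\la=F_\la\cap SL_n(\C)$.

\begin{theorem}
The map $\pi$ induces a bijection from $\bar\bc$ to the set of triples $(V,k,l)$
with $V\in\Irr F'_\la$ and $1\le k,l\le n_\mu$. It defines a ring isomorphism
$J_{\bar\bc}\to M_{n_\mu}(R_{F'_\la})$, and it takes inversion to
$(V,k,l)\mapsto(V^*,l,k)$.
\end{theorem}

\begin{proof}
We have $\phi(\om^nw)=\om^n\phi(w)$. So $\pi$ turns multiplication by $\om^n$
into the tensor product with $\det=V(\mu)$. Now $F_\la=F'_\la\cdot\C^*$, and the
two factors intersect in the $n$th roots of unity. Therefore the irreducible
representations of $F_\la$ stay irreducible on $F'_\la$. Conversely, each
irreducible representation of $F'_\la$ extends to $F_\la$, uniquely up to a
power of $\det$. Thus $R_{F'_\la}=R_{F_\la}/(\det-1)$, and $\Irr F'_\la$ is the
set of orbits of $\det$ on $\Irr F_\la$. The assertions follow from section 5.2
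by passing to the quotients.
\end{proof}

\end{document}
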